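\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BG}{{\textup{B}G}}
\newcommand{\cat}[1]{\textup{\bfseries #1}}
\newcommand{\Bord}{\cat{Bord}}
\newcommand{\Stck}{\cat{Stck}}
\newcommand{\Ab}{\cat{Ab}}
\newcommand{\LG}{\cat{LG}}
\newcommand{\Fun}{\cat{Fun}}
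\newcommand{\id}{\textup{id}}
\newcommand{\K}{\textup{K}_0}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}

\title{\Large \textbf{A Short Proof of the Arithmetic-Geometric Correspondence \\ for Character Stacks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gonz\'alez-Prieto, Hablicsek and Vogel attached three Topological Quantum Field Theories (TQFTs) to a connected algebraic group $G$, built from stacks, from Landau--Ginzburg models and from the finite group $G(\FF_q)$, and related them by natural transformations. We give a short proof of their theorem, including the existence of the three theories. Only one of the three is checked to be a functor, and the other two are obtained as its quotients. The comparison with arithmetic is a single application of the orbit-stabilizer formula.
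\end{abstract}

\section{Introduction}

Counting homomorphisms from a surface group to a finite group $H$ is a problem as old as character theory. For the closed orientable surface $\Sigma_g$ of genus $g$, the answer goes back to Frobenius \cite{Frobenius}, and is a sum over the irreducible characters of $H$,
\[ \frac{|\Hom(\pi_1(\Sigma_g), H)|}{|H|} = \sum_{\chi} \left( \frac{|H|}{\chi(1)} \right)^{2g-2} . \]
When $H$ is replaced by an algebraic group $G$, the left-hand side becomes a geometric object, the character stack $\fX_G(\Sigma_g) = [\Hom(\pi_1(\Sigma_g), G)/G]$. Two ways of computing invariants of such moduli spaces concern us here.

\begin{itemize}
    \item \emph{The arithmetic method}: Hausel and Rodr\'iguez-Villegas \cite{HRV} count points over finite fields by means of the characters of the groups $G(\FF_q)$, and read off $E$-polynomials from the result.
    \item \emph{The geometric method}: Logares, Mu\~noz and Newstead \cite{LMN} stratify the space of representations and add up the contributions of the strata. This procedure was turned into a TQFT on bordisms with basepoints in \cite{GLM}, and adapted to character stacks in \cite{GHV-virtual}.
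\end{itemize}

Gonz\'alez-Prieto, Hablicsek and Vogel \cite{GHV} expressed both methods as functors on the ordinary bordism category $\Bord_n$, and compared them. The purpose of this paper is to simplify the proof of their main theorem.

\paragraph{The arithmetic side.}

For a finite group $H$, the arithmetic TQFT $Z^\#_H$ sends a closed $(n-1)$-manifold $M$ to the space of complex functions on isomorphism classes of $H$-local systems on $M$. A bordism acts by summing over the local systems that it carries. This is the untwisted finite gauge theory of Dijkgraaf and Witten \cite{DW, FQ}.

\paragraph{The geometric side.}

Let $G$ be an algebraic group over a ring $R$, and fix a homomorphism $R \to \FF_q$. The geometric theory $Z_G$ sends $M$ to the Grothendieck ring of stacks over $\fX_G(M)$, and a bordism acts by a fiber product. In the Landau--Ginzburg theory $Z^{\LG}_G$, each stack carries in addition a potential, that is, a complex function on its $\FF_q$-points.

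\paragraph{The arithmetic-geometric correspondence.}

There are three maps between these theories. The map $\Phi$ forgets the potential, the map $\iota$ equips a stack with the constant potential $1$, and the map $\int$ sums the potential over the $\FF_q$-points of each fiber.

\begin{introthm}[Arithmetic-geometric correspondence, \cite{GHV}]\label{thm:main}
Let $G$ be a connected algebraic group over $R$, and let $n \ge 1$. Then $Z^{\LG}_G$ and $Z_G$ are lax TQFTs, $Z^\#_{G(\FF_q)}$ is a TQFT, and
\[ \begin{tikzcd}[column sep=4em]
    Z^\#_{G(\FF_q)} & Z^{\LG}_G \arrow[l, Rightarrow, "\int"'] \arrow[r, Rightarrow, shift left=2, "\Phi"] & Z_G \arrow[l, Rightarrow, shift left=2, "\iota"]
\end{tikzcd} \]
are monoidal natural transformations of functors $\Bord_n \to \Ab$, whose components are ring homomorphisms. Moreover, $\Phi \circ \iota = \id$, and every component of $\int$ is surjective.
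\end{introthm}

The proof in \cite{GHV} (see also \cite[Chapter 4]{Vogel-thesis}) factors each theory through a $2$-category of spans. It constructs two field theories and three quantization functors, partly by reference to \cite{GHV-virtual}, and then compares the field theories and the quantization functors separately. The later categorification \cite{Vogel} keeps this factorization, with a six-functor formalism as quantization. We do not use it, and our argument is shorter in three ways.

\begin{itemize}
    \item \emph{Only one theory is checked to be a functor.} For $Z^{\LG}_G$, functoriality is gluing together with the associativity of fiber products. The other two theories inherit all the axioms, because $\Phi$ and $\int$ are surjective. Thus the existence of the arithmetic TQFT is a consequence of the correspondence, instead of a prerequisite for it.
    \item \emph{Only one count is made.} In \cite{GHV} one needs a base change formula for functions on groupoids, the compatibility of $\int$ with pullbacks, and its compatibility with push-forwards. Lemma \ref{lem:count}, applied once, replaces all three.
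    \item \emph{Connectedness is used only for $\BG$.} We define $\fX_G(M)$ as a stack of functors to $\BG$. Restriction to a boundary then changes the source of a functor, while Lang's theorem changes its target, so the two commute automatically. This definition also involves no choices and reduces gluing to a statement about groupoids. Hence we need neither the $2$-functoriality of quotients by local gauge groups nor the lemma on their limits from \cite[Section 3.2]{GHV}.
\end{itemize}

The individual tools are known, and our contribution is the shorter route through them. Field theories built from mapping stacks appear in work of Ben-Zvi, Francis and Nadler \cite{BFN} and of Calaque \cite[Section 4]{Calaque}. Lemma \ref{lem:count} is a weighted form of the inner product formula of Baez, Hoffnung and Walker \cite[Section 2]{BHW}, to whom we also owe the idea of controlling a linear operator through its effect on groupoids over the source. The proof of Lang's theorem \cite{Lang} that we include is the standard one.

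We use no result of \cite{GHV} or \cite{GHV-virtual}. Apart from the foundations of stacks and bordisms, we quote two facts: van Kampen's theorem, and the finiteness of the set of $\FF_q$-points of a stack, which is needed to define $\int$.

\paragraph{Structure of the document.}

Section \ref{sec:stacks} introduces character stacks and their gluing property, and Section \ref{sec:LG} constructs the Landau--Ginzburg TQFT. Theorem \ref{thm:main} is proved in Section \ref{sec:arithmetic}. As an application, Section \ref{sec:applications} determines the disconnected groups for which the correspondence still holds.

\section{Character stacks}\label{sec:stacks}

Let us first fix conventions. The base $R$ is a noetherian ring, for instance a finitely generated $\ZZ$-algebra, and $\FF_q$-points are taken along a fixed homomorphism $R \to \FF_q$. As in \cite{GHV}, a \emph{stack} is a (quasi-separated) algebraic stack of finite type over $R$ with affine stabilizers. An \emph{algebraic group} $G$ is a separated flat group scheme of finite type over $R$ with affine fibers. Flatness and affineness are needed already for the classifying stack $\BG$ of right $G$-torsors to be a stack in this sense. We call $G$ \emph{connected} if its fibers are, although only the fiber over $\FF_q$ will matter.

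The fiber product of functors of groupoids $A \xrightarrow{p} C \xleftarrow{s} B$ is the groupoid $A \times_C B$ of triples $(a, b, \alpha : p(a) \to s(b))$. It is associative up to canonical equivalence, and invariant under equivalences of diagrams. Fiber products of stacks are formed in this way on $T$-points for every $R$-scheme $T$. They are again stacks, since their stabilizers are fiber products of affine groups.

\subsection{Character groupoids}

\begin{definition}
Let $\cB$ be a groupoid, and let $M$ be a manifold with fundamental groupoid $\Pi(M)$. The \emph{character groupoid} of $M$ is the groupoid of functors and natural transformations
\[ \fX_\cB(M) = \Fun(\Pi(M), \cB) . \]
A finite group will be regarded as a groupoid $\cB$ with one object.
\end{definition}

Maps of manifolds act on character groupoids by precomposition. Homotopic maps give isomorphic functors, so homotopy equivalences give equivalences. Clearly $\fX_\cB(\varnothing)$ is a point and $\fX_\cB(M \sqcup M') = \fX_\cB(M) \times \fX_\cB(M')$.

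\begin{lemma}\label{lem:gluing}
Let $W$ be obtained by gluing compact manifolds $W_1$ and $W_2$ along a common union $M$ of boundary components. Then restriction is an equivalence
\[ \fX_\cB(W) \longrightarrow \fX_\cB(W_1) \times_{\fX_\cB(M)} \fX_\cB(W_2) . \]
\end{lemma}

\begin{proof}
Adding an open bicollar of $M$ does not change homotopy types, so we may replace $W_1, W_2, M$ by open sets $U_1, U_2, U_1 \cap U_2$. Van Kampen's theorem \cite{Brown} says that two functors $\Pi(U_i) \to \cB$ which agree on $\Pi(U_1 \cap U_2)$ come from a unique functor $\Pi(W) \to \cB$.

Let $(P_1, P_2, \alpha)$ be an object of the fiber product. Put $\alpha_x = \id_{P_2(x)}$ for $x \in U_2 \setminus U_1$, and define a functor $P_2'$ on $\Pi(U_2)$ by $P_2'(\gamma) = \alpha_y^{-1} P_2(\gamma) \alpha_x$ for $\gamma : x \to y$. It agrees with $P_1$ on $\Pi(U_1 \cap U_2)$, and $(P_1, P_2, \alpha) \cong (P_1, P_2', \id)$. By van Kampen's theorem the latter object comes from $W$, so restriction is essentially surjective. It is fully faithful because natural transformations on $U_1$ and $U_2$ that agree on $U_1 \cap U_2$ form a natural transformation on $W$, every path being a composite of paths in $U_1$ or in $U_2$.
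\end{proof}

\subsection{Character stacks as stacks of functors}

\begin{definition}\label{def:character-stack}
The \emph{$G$-character stack} of a compact manifold $M$ is given on $R$-schemes $T$ by
\[ \fX_G(M)(T) = \fX_{\BG(T)}(M) = \Fun(\Pi(M), \BG(T)) . \]
\end{definition}

Taking $\cB = \BG(T)$, we see that Lemma \ref{lem:gluing} and the properties preceding it hold for $\fX_G$. It remains to check that $\fX_G(M)$ is a stack, and that it is the one used in \cite{GHV}.

Let $\Gamma$ be a groupoid with a finite set of objects $S$, generated by $r < \infty$ arrows. The functor $T \mapsto \Hom(\Gamma, G(T))$ is represented by the closed subscheme $R_G(\Gamma) \subseteq G^r$ cut out by the relations of $\Gamma$. The group $G^S$ acts on it by $(g \cdot \rho)(\gamma) = g_y \rho(\gamma) g_x^{-1}$ for $\gamma : x \to y$.

\begin{proposition}\label{prop:quotient}
There is an equivalence $\Fun(\Gamma, \BG(-)) \simeq [R_G(\Gamma)/G^S]$, compatible with precomposition by functors $u : \Gamma' \to \Gamma$.
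\end{proposition}

\begin{proof}
A $T$-point of either side consists of $G$-torsors $(P_x)_{x \in S}$ with some additional data. On the left, these are isomorphisms $P(\gamma) : P_x \to P_y$ compatible with composition. On the right, they are a map $\prod_x P_x \to R_G(\Gamma)$, $p \mapsto \rho_p$, with $\rho_{pg} = g^{-1} \cdot \rho_p$. The two determine each other through the equation
\[ P(\gamma)(p_x) = p_y \, \rho_p(\gamma) \]
on local sections $p = (p_x)$. Indeed, equivariance of $\rho$ says that the isomorphism $P(\gamma)$ defined locally by this equation is independent of $p$, and $\rho_p$ respects composition exactly when $P$ does. By the same equation, a family of isomorphisms $P_x \to P'_x$ is natural if and only if it commutes with the maps to $R_G(\Gamma)$. On both sides, $u$ acts by passing to the torsors $P_{u(x')}$ and the representations $\rho_p \circ u$.
\end{proof}

For compact $M$, the groupoid $\Pi(M)$ is equivalent to some such $\Gamma$: take one point in each component. Hence $\fX_G(M) \simeq [R_G(\Gamma)/G^S]$ is a stack. This quotient is the definition in \cite{GHV}, so our character stacks and restriction morphisms agree with theirs.

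\section{Landau--Ginzburg TQFT}\label{sec:LG}

In this section we define the two geometric theories, and verify the axioms for one of them.

\subsection{Landau--Ginzburg models}

For a groupoid $A$, let $\CC^A$ be the ring of complex functions on its isomorphism classes. A function on one factor of a fiber product keeps its name when pulled back to the fiber product.

\begin{definition}
A \emph{Landau--Ginzburg model} over a stack $\fS$ is a morphism of stacks $\fY \to \fS$ together with a \emph{potential} $f \in \CC^{\fY(\FF_q)}$. The group $\K(\LG_\fS)$ is generated by the isomorphism classes $[\fY, f]$ of such models, subject to the relations
\[ [\fY, f] = [\fZ, f|_\fZ] + [\fY \setminus \fZ, f|_{\fY \setminus \fZ}] \]
for closed substacks $\fZ \subseteq \fY$. It is a ring under $[\fY, f] \cdot [\fY', f'] = [\fY \times_\fS \fY', ff']$. Models over two stacks $\fS$ and $\fS'$ have an external product $[\fY, f] \boxtimes [\fY', f'] = [\fY \times \fY', ff']$ over $\fS \times \fS'$. Leaving out the potentials defines $\K(\Stck_\fS)$, and we put
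\[ \Phi[\fY, f] = [\fY], \qquad \iota[\fY] = [\fY, 1] . \]
\end{definition}

\subsection{Bordism operators}

The objects of $\Bord_n$ are closed oriented $(n-1)$-manifolds, and its morphisms are oriented bordisms up to diffeomorphism relative to the boundary. It is symmetric monoidal under disjoint union. Its identities, and its associativity, symmetry and unit constraints, are the cylinders of the evident diffeomorphisms.

\begin{definition}\label{def:tqft}
A \emph{lax TQFT} is a lax symmetric monoidal functor $Z : \Bord_n \to \Ab$. Its \emph{data} are abelian groups $Z(M)$, additive operators $Z(W)$, biadditive products $\boxtimes : Z(M) \times Z(M') \to Z(M \sqcup M')$ and an element $1 \in Z(\varnothing)$. Its \emph{axioms} are
\[ Z(W' \circ W) a = Z(W') Z(W) a, \qquad Z(\id) a = a, \qquad Z(W \sqcup W')(a \boxtimes a') = Z(W) a \boxtimes Z(W') a' , \]
and that $\boxtimes$ is associative, commutative and unital up to the operators of the constraints.
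\end{definition}

The axioms make each $Z(M)$ a module over the ring $Z(\varnothing)$ and each $Z(W)$ linear, so a lax TQFT takes values in $Z(\varnothing)$-modules, as in \cite{GHV}. It is a \emph{TQFT} if $\boxtimes$ induces isomorphisms $Z(M) \otimes_{Z(\varnothing)} Z(M') \cong Z(M \sqcup M')$.

\begin{definition}
Put $Z^{\LG}_G(M) = \K(\LG_{\fX_G(M)})$, with the external product $\boxtimes$ and with $1 = [\Spec R, 1]$. A bordism $W : M_1 \to M_2$ has restriction morphisms $\fX_G(M_1) \xleftarrow{s} \fX_G(W) \xrightarrow{t} \fX_G(M_2)$, and we let it act by
\begin{equation}\label{eq:operator}
    Z^{\LG}_G(W)[\fY, f] = \big[ \fY \times_{\fX_G(M_1)} \fX_G(W), \, f \big] ,
\end{equation}
where the right-hand side lies over $\fX_G(M_2)$ through $t$. The data of $Z_G$ are defined in the same way without potentials.
\end{definition}

The operator \eqref{eq:operator}, written $t_! s^*$ in \cite{GHV}, depends only on the class of $W$. It is well defined because base change preserves closed substacks and their complements. For closed $W$ it sends $1$ to $[\fX_G(W), 1]$.

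\begin{proposition}\label{prop:LG}
$Z^{\LG}_G$ is a lax TQFT.
\end{proposition}

\begin{proof}
For $W : M_1 \to M_2$ and $W' : M_2 \to M_3$, Lemma \ref{lem:gluing} gives
\[ \fY \times_{\fX_G(M_1)} \fX_G(W' \circ W) \simeq \big( \fY \times_{\fX_G(M_1)} \fX_G(W) \big) \times_{\fX_G(M_2)} \fX_G(W') \]
over $\fX_G(M_3)$. This equivalence commutes with the projections to $\fY$, so it matches the potentials, and composition is preserved.

If $W$ is the cylinder of a diffeomorphism $\phi : M_1 \to M_2$, then homotopy invariance shows that $s$ is an equivalence and that $t \cong (\phi^{-1})^* \circ s$. Hence $W$ acts by transporting models along the isomorphism $(\phi^{-1})^* : \fX_G(M_1) \to \fX_G(M_2)$. So identities act trivially, and the associativity, commutativity and unitality of $\boxtimes$ are those of the product of stacks and of complex numbers. Finally, the fiber product in \eqref{eq:operator} for $\fY \times \fY'$ and $W \sqcup W'$ is the product of those for $(\fY, W)$ and $(\fY', W')$.
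\end{proof}

\section{Arithmetic TQFT}\label{sec:arithmetic}

We now write down the data of the arithmetic theory and compare them with $Z^{\LG}_G$. Its axioms will come out of the comparison.

\subsection{Sums over groupoids}

A groupoid is \emph{essentially finite} if it has finitely many isomorphism classes and finite automorphism groups. This property passes to fiber products. For a functor $p : A \to C$ of essentially finite groupoids and $\varphi \in \CC^A$, put
\[ \#(A, \varphi) = \sum_{[a]} \frac{\varphi(a)}{|\Aut(a)|}, \qquad (p_! \varphi)(c) = \#\big(A \times_C \{c\}, \varphi\big) . \]
Here the sum is over isomorphism classes, and $\{c\}$ is the trivial groupoid mapping to the object $c$. We write $p^* : \CC^C \to \CC^A$ for composition with $p$.

\begin{lemma}\label{lem:count}
For functors $A \xrightarrow{p} C \xleftarrow{s} B$ of essentially finite groupoids and $\varphi \in \CC^A$,
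\[ \#(A \times_C B, \varphi) = \#(B, s^* p_! \varphi) . \]
\end{lemma}

\begin{proof}
The part of $A \times_C B$ lying over a pair of isomorphism classes $[a], [b]$ is equivalent to the action groupoid of $\Aut(a) \times \Aut(b)$ on $\Hom_C(p(a), s(b))$. By the orbit-stabilizer formula,
\[ \#(A \times_C B, \varphi) = \sum_{[b]} \frac{1}{|\Aut(b)|} \sum_{[a]} \frac{|\Hom_C(p(a), s(b))|}{|\Aut(a)|} \, \varphi(a) . \]
The same equation with $\{s(b)\}$ in place of $B$ shows that the inner sum is $(p_! \varphi)(s(b))$.
\end{proof}

If $\cB$ is essentially finite and $M$ is compact, then $\fX_\cB(M)$ is essentially finite, since $\Pi(M)$ is equivalent to a finitely generated groupoid.

\begin{definition}
For an essentially finite groupoid $\cB$, put $Z^\#_\cB(M) = \CC^{\fX_\cB(M)}$, with the product $(\varphi \boxtimes \varphi')(c, c') = \varphi(c) \varphi'(c')$ and the element $1 \in \CC$. A bordism $W$, with restriction functors $\fX_\cB(M_1) \xleftarrow{s} \fX_\cB(W) \xrightarrow{t} \fX_\cB(M_2)$, acts by $Z^\#_\cB(W) = t_! s^*$. When $\cB$ is a finite group, these are the data of the \emph{arithmetic TQFT} of \cite{GHV}.
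\end{definition}

\subsection{Comparison with the Landau--Ginzburg TQFT}

Every stack $\fY$ receives a morphism from a scheme of finite type through which all its $\FF_q$-points factor up to isomorphism \cite[Theorem A]{AA}. As its stabilizers are of finite type, $\fY(\FF_q)$ is essentially finite, and the following definition from \cite{GHV} makes sense.

\begin{definition}
\emph{Integration along the fibers} is the map
\[ \int : \K(\LG_\fS) \to \CC^{\fS(\FF_q)}, \qquad \big[\fY \xrightarrow{p} \fS, f\big] \mapsto p_! f . \]
It respects the relations because $\fY(\FF_q)$ is the disjoint union of $\fZ(\FF_q)$ and $(\fY \setminus \fZ)(\FF_q)$.
\end{definition}

From now on, let $\cB = \BG(\FF_q)$. Then $\fX_G(M)(\FF_q) = \fX_\cB(M)$ by Definition \ref{def:character-stack}, so $\int$ maps $Z^{\LG}_G(M)$ to $Z^\#_\cB(M)$.

\begin{theorem}\label{thm:general}
For every algebraic group $G$, connected or not, the conclusions of Theorem \ref{thm:main} hold with $Z^\#_\cB$ in place of $Z^\#_{G(\FF_q)}$.
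\end{theorem}

\begin{proof}
We first show that the three maps preserve the data of Definition \ref{def:tqft} and the ring structures. For $\Phi$ and $\iota$ this is visible in the formulas: the stack produced by each operation does not depend on the potentials, and potentials equal to $1$ produce the potential $1$.

For $\int$, take a bordism $W : M_1 \to M_2$ and a model $(p : \fY \to \fX_G(M_1), f)$. Write $Y$, $X_i$ and $X_W$ for the groupoids of $\FF_q$-points of $\fY$, $\fX_G(M_i)$ and $\fX_G(W)$. For $c \in X_2$, Lemma \ref{lem:count} with $B = X_W \times_{X_2} \{c\}$ gives the middle equality in
\begin{align*}
    \Big( \int Z^{\LG}_G(W)[\fY, f] \Big)(c)
    &= \#\big( Y \times_{X_1} X_W \times_{X_2} \{c\}, \, f \big) \\
    &= \#\big( X_W \times_{X_2} \{c\}, \, s^* p_! f \big)
    = \Big( Z^\#_\cB(W) \int [\fY, f] \Big)(c) ,
\end{align*}
and the outer equalities are definitions. Next, for both products of models, a fiber of the product is a product of fibers, and $\#(A \times A', ff') = \#(A, f) \, \#(A', f')$. So $\int$ preserves both products. Lastly, the fibers of an identity functor are equivalent to a point, whence
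\begin{equation}\label{eq:surjective}
    \int \big[\fS \xrightarrow{\id} \fS, \varphi\big] = \varphi \quad \text{ for all } \varphi \in \CC^{\fS(\FF_q)} .
\end{equation}
In particular, $\int$ preserves units.

Now $\int$ is surjective by \eqref{eq:surjective}, and $\Phi$ is surjective because $\Phi \circ \iota = \id$. Each axiom in Definition \ref{def:tqft} is an identity between expressions formed from arbitrary elements by means of the data. Such an identity holds in $Z^{\LG}_G$ by Proposition \ref{prop:LG}, and therefore in its images $Z^\#_\cB$ and $Z_G$. So these are lax TQFTs, and the three maps are monoidal natural transformations. Finally, $Z^\#_\cB$ is a TQFT because $\CC^A \otimes_\CC \CC^{A'} \cong \CC^{A \times A'}$ for essentially finite $A$ and $A'$.
\end{proof}

\begin{remark}
A variant of $Z^{\LG}_G$ in \cite{GHV} takes morphisms $\fY \to \mathbb{A}^1$ as potentials, and is compared there only with $Z_G$. In Proposition \ref{prop:LG} and in the treatment of $\Phi$ and $\iota$, we used only that potentials form commutative monoids compatible with pullback. These arguments therefore prove the same statements for the variant, over any noetherian base, without a homomorphism to $\FF_q$.
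\end{remark}

\subsection{Connected groups}

All that is left is to compute the single groupoid $\cB = \BG(\FF_q)$.

\begin{lemma}[Lang, \cite{Lang}]\label{lem:Lang}
If $G$ is connected, then every $G$-torsor $P$ over $\FF_q$ is trivial.
\end{lemma}

\begin{proof}
The group $H = (G_{\overline{\FF}_q})_{\textup{red}}$ is smooth and irreducible, and its Frobenius endomorphism $F$ has zero differential. For $a \in H$, the morphism $g \mapsto g a F(g)^{-1}$ thus has bijective differential at $1$, so its image contains a dense open subset of $H$. In particular, the images for $a$ and for $1$ meet, say $g a F(g)^{-1} = h F(h)^{-1}$. Then $u = g^{-1} h$ satisfies $a F(u) = u$.

Choose $p \in P(\overline{\FF}_q)$, and apply this to the element $a$ defined by $F(p) = pa$. We get $F(pu) = p a F(u) = pu$, so $pu$ is an $\FF_q$-point of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
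The trivial torsor has automorphism group $G(\FF_q)$, so its inclusion $G(\FF_q) \to \cB$ is an equivalence by Lemma \ref{lem:Lang}. Composing with it gives equivalences $\fX_{G(\FF_q)}(N) \to \fX_\cB(N)$ for all manifolds $N$. These commute with all restriction functors, because postcomposition commutes with precomposition. Hence they identify the data of $Z^\#_\cB$ with those of $Z^\#_{G(\FF_q)}$, and Theorem \ref{thm:general} applies.
\end{proof}

\section{Applications}\label{sec:applications}

Since connectedness entered only through Lemma \ref{lem:Lang}, we can say exactly when point counting relates $Z_G$ to the finite group $G(\FF_q)$. The answer also shows that Lang's theorem cannot be avoided: it is a consequence of Theorem \ref{thm:main}.

\begin{corollary}
Let $G$ be an algebraic group and let $n \ge 1$. The point count $[\fY] \mapsto \#(\fY(\FF_q), 1)$ is the component at $\varnothing$ of a natural transformation $Z_G \Rightarrow Z^\#_{G(\FF_q)}$ if and only if every $G$-torsor over $\FF_q$ is trivial.
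\end{corollary}

\begin{proof}
If all torsors are trivial, then the proof of Theorem \ref{thm:main} applies, and $\int \circ \, \iota$ is such a transformation. Conversely, naturality for the sphere $S^n : \varnothing \to \varnothing$, evaluated at $1$, reads
\[ \#\big(\fX_\cB(S^n), 1\big) = \#\big(\fX_{G(\FF_q)}(S^n), 1\big) . \]
The groupoid on the right is a full subgroupoid of the one on the left. A constant functor whose value is a nontrivial torsor would lie in a further isomorphism class, and make the left-hand side strictly larger.
\end{proof}

\begin{example}
The group $\mu_3$ over $\FF_2$ is disconnected. Its torsors are classified by the trivial group $\FF_2^\times / (\FF_2^\times)^3$, so the correspondence holds for it. For the constant group $\ZZ/2\ZZ$ it fails over every $\FF_q$, because of the torsor $\Spec \FF_{q^2}$, as was observed in \cite{GHV}.
\end{example}

\begin{thebibliography}{99}

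\bibitem{AA}
A.~Aizenbud and N.~Avni.
\newblock Pointwise surjective presentations of stacks.
\newblock {\em Comm. Algebra}, 50, 2022. arXiv:1912.11437.

\bibitem{BHW}
J.~C. Baez, A.~E. Hoffnung, and C.~D. Walker.
\newblock Groupoidification made easy.
\newblock arXiv:0812.4864.

\bibitem{BFN}
D.~Ben-Zvi, J.~Francis, and D.~Nadler.
\newblock Integral transforms and {D}rinfeld centers in derived algebraic geometry.
\newblock {\em J. Amer. Math. Soc.}, 23:909--966, 2010.

\bibitem{Brown}
R.~Brown.
\newblock Groupoids and van {K}ampen's theorem.
\newblock {\em Proc. London Math. Soc. (3)}, 17:385--401, 1967.

\bibitem{Calaque}
D.~Calaque.
\newblock Lagrangian structures on mapping stacks and semi-classical {TFT}s.
\newblock In {\em Stacks and categories in geometry, topology, and algebra}, Contemp. Math. 643, 2015. arXiv:1306.3235.

\bibitem{DW}
R.~Dijkgraaf and E.~Witten.
\newblock Topological gauge theories and group cohomology.
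\newblock {\em Comm. Math. Phys.}, 129:393--429, 1990.

\bibitem{FQ}
D.~S. Freed and F.~Quinn.
\newblock Chern--{S}imons theory with finite gauge group.
\newblock {\em Comm. Math. Phys.}, 156:435--472, 1993.

\bibitem{Frobenius}
G.~Frobenius.
\newblock {\"U}ber {G}ruppencharaktere.
\newblock {\em Sitzungsber. K\"onigl. Preuss. Akad. Wiss. Berlin}, 1896.

\bibitem{GHV}
{\'A}.~Gonz{\'a}lez-Prieto, M.~Hablicsek, and J.~Vogel.
\newblock Arithmetic-geometric correspondence of character stacks via topological quantum field theory.
\newblock arXiv:2309.15331, 2023.

\bibitem{GHV-virtual}
{\'A}.~Gonz{\'a}lez-Prieto, M.~Hablicsek, and J.~Vogel.
\newblock Virtual classes of character stacks.
\newblock {\em J. Geom. Phys.}, 211:105450, 2025.

\bibitem{GLM}
{\'A}.~Gonz{\'a}lez-Prieto, M.~Logares, and V.~Mu{\~n}oz.
\newblock A lax monoidal topological quantum field theory for representation varieties.
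\newblock {\em Bull. Sci. Math.}, 161:102871, 2020.

\bibitem{HRV}
T.~Hausel and F.~Rodr{\'\i}guez-Villegas.
\newblock Mixed {H}odge polynomials of character varieties.
\newblock {\em Invent. Math.}, 174:555--624, 2008.

\bibitem{Lang}
S.~Lang.
\newblock Algebraic groups over finite fields.
\newblock {\em Amer. J. Math.}, 78:555--563, 1956.

\bibitem{LMN}
M.~Logares, V.~Mu{\~n}oz, and P.~Newstead.
\newblock Hodge polynomials of $\textup{SL}(2,\mathbb{C})$-character varieties for curves of small genus.
\newblock {\em Rev. Mat. Complut.}, 26:635--703, 2013.

\bibitem{Vogel-thesis}
J.~Vogel.
\newblock {\em Motivic invariants of character stacks}.
\newblock PhD thesis, Leiden University, 2024.

\bibitem{Vogel}
J.~Vogel.
\newblock Cohomology of character stacks via {TQFT}s.
\newblock arXiv:2406.19857, 2024.

\end{thebibliography}

\end{document}
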